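\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\bBun}{\overline{\mathrm{Bun}}}
\newcommand{\Nilp}{\mathrm{Nilp}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\SSupp}{\mathrm{SS}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\hplus}{\mathbin{\widehat{+}}}

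\begin{document}
\title{Tensor products of automorphic sheaves over the moduli of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group and let $\Bun_G$ be the stack of $G$-bundles on a varying curve of genus $g\ge 2$. Kj{\ae}rsgaard asked whether tensor products and Hom sheaves of Betti automorphic sheaves on $\Bun_G$ are always non-characteristic over $\cM_g$. We prove that, in each genus $g\geq 2$, this is so if and only if every simple factor of $G$ has type $A_1$. For all other groups, a tensor product of two Eisenstein sheaves is a counterexample. The same criterion decides when the completed sum of the universal nilpotent cone with itself is non-characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Sheaves with nilpotent singular support form the automorphic side of the Betti geometric Langlands correspondence \cite{BN}. They are defined using the complex structure of a curve, yet their category is locally constant as the curve moves \cite{FK}. In this paper we determine the groups for which the tensor product and the Hom sheaf of two such objects are also insensitive to the motion of the curve.

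We work over $\bC$, with smooth projective curves of a fixed genus $g\ge2$ and a connected reductive group $G$. A sheaf is an object of the derived category of sheaves of $\bC$-vector spaces in the classical topology, and all functors are derived.

\subsection{Automorphic sheaves}
Let $\Bun_G$ be the stack of pairs $(X,E)$, where $X$ is a curve of genus $g$ and $E$ is a $G$-bundle on $X$. It is smooth over the moduli stack of curves $\cM_g$. Fix a Borel subgroup $B\subset G$. The \emph{universal nilpotent cone} $\Nilp\subset T^*\Bun_G$ consists of the covectors at $(X,E)$ whose pullback to $\Bun_B$ vanishes at some $B$-reduction of $E$. For a fixed curve, this description of the global nilpotent cone is due to Ginzburg \cite{Gi}. Nadler and Yun \cite{NY} proved that $\Nilp$ is a closed conic Lagrangian which, over each curve $X$, maps bijectively onto the set of nilpotent Higgs bundles on $X$. A sheaf $\cF$ on $\Bun_G$ is called \emph{automorphic} if $\SSupp(\cF)\subset\Nilp$.

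\begin{defe}
A conic subset of $T^*\Bun_G$ is non-characteristic if it contains no non-zero covector pulled back from $\cM_g$. A sheaf is non-characteristic if its singular support is.
\end{defe}

By the theorem of Nadler and Yun, automorphic sheaves are non-characteristic.

\subsection{Tensor products and Hom sheaves}
Kj{\ae}rsgaard \cite[Question 1.4]{Kj} asked whether $\cF\otimes\cG$ and $\cHom(\cF,\cG)$ are non-characteristic for every reductive $G$ and all automorphic $\cF$ and $\cG$. This would be a form of the local constancy of the automorphic category that holds locally on $\Bun_G$.

Our main result (Theorem \ref{t:main}) is that, \emph{for each $g\ge2$, the answer is yes if every simple factor of $G$ has type $A_1$, and no for every other group}. The counterexamples are tensor products of two Eisenstein sheaves. They occur over every hyperelliptic curve when $g\ge3$, and over the curve $y^2=x^6+1$ when $g=2$.

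We begin by showing that Eisenstein sheaves are automorphic in families, and that constant terms do not create vanishing cycles. Next we choose a Levi subgroup whose adjoint group $H$ is simple of rank two. The tensor products of suitable Eisenstein sheaves are filtered according to the Bruhat cells of $H$, and a comparison of three of them isolates the open cell. Its constant terms are governed by the spaces of sections of flag bundles of $H$ whose structure group is a torus. If the three tensor products were non-characteristic, the cohomology of these spaces would be locally constant over $\cM_g$.

We then show that this cohomology jumps. For $g\ge3$, one of the spaces acquires an extra open piece on hyperelliptic curves. For $g=2$, either two points of a finite scheme collide or an isolated singularity appears.

\subsection{What had been proved?}
F{\ae}rgeman and Kj{\ae}rsgaard \cite{FK} proved the local constancy conjecture of Nadler and Yun. As explained in \cite{Kj}, their work shows that the direct image of $\cHom(\cF,\cG)$ to $\cM_g$ is locally constant, but does not decide the question above.

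The singular supports of $\cF\otimes\cG$ and $\cHom(\cF,\cG)$ lie in the completed sum $\Nilp\hplus\Nilp$. Kj{\ae}rsgaard proved that this set is non-characteristic in semisimple rank one \cite[Proposition 1.1]{Kj}. The positive half of our theorem is a short deduction from his result. He also showed that the set fails to be non-characteristic for $\mathrm{GL}_n$ with $n\ge3$ and $g\ge4$ \cite[Proposition 1.3]{Kj}. Since the completed sum is only an upper bound, the question about sheaves remained open even in those cases. Our theorem also extends his negative result to all groups with a simple factor of rank at least two, and to all $g\geq 2$.

\section{Sheaves in families of curves}

\subsection{Lie theory}
Fix a maximal torus $T\subset B$, with Weyl group $W$. Parabolic subgroups are assumed to contain $B$, and $W_Q$ is the Weyl group of the Levi factor of $Q$. A $Q$-bundle has \emph{degree} $\mu$ if, for each character $\chi$ of $Q$, the associated line bundle has degree $\langle\chi,\mu\rangle$. A cocharacter of $T$ thus defines a degree for every $Q$. We write $\Bun_Q^\mu$ for the stack of curves with a $Q$-bundle of degree $\mu$. The map $\Bun_Q^\mu\to\Bun_G$ is representable, separated and of finite type. Strata and fibre products will be identified up to nilpotents.

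\subsection{Vanishing cycles}\label{ss:vanishing}
Let $(S,s)$ be a smooth connected pointed curve, with an \'etale function $t$ vanishing only at $s$. Let $\cX\to S$ be a family of curves of genus $g$ with a section $o$, and put $X=\cX_s$. A constructible sheaf $\cK$ on a stack over $S$ is called \emph{acyclic} if its vanishing cycles $\phi_t\cK$ are zero. Acyclicity can be checked on a smooth cover. It is preserved by cones, direct summands and proper direct images.

\begin{lem}\label{l:acyclic}
\begin{enumerate}
\item[(i)] If a constructible sheaf on $\Bun_G$ is non-characteristic at all points over $X$, then its pullback to $\Bun_G\times_{\cM_g}S$ is acyclic.
\item[(ii)] Let $i$ be the inclusion of the fibre over $s$, and let $j:\Gm\to\bA^1$ be the inclusion. A bounded constructible sheaf $\cK$ is acyclic if and only if $i^!(\cK\otimes t^*j_*\cL)=0$ for all rank one local systems $\cL$ on $\Gm$.
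\end{enumerate}
\end{lem}

\begin{proof}
(i) Over $X$, every non-zero covector in the singular support has non-zero restriction to the fibre. Hence the estimate for non-characteristic inverse images \cite[Proposition 5.4.13]{KS} applies near this fibre, and shows that the singular support of the pullback contains no non-zero multiple of $dt$ there. The vanishing cycles are therefore zero \cite[\S8.6]{KS}.

(ii) Let $c$ be the monodromy of $\cL$, let $\tau$ be the monodromy on nearby cycles, and put $\cK'=\cK\otimes t^*j_*\cL$. Up to a common shift, $i^*\cK'$ is the cone of $c-1$ on $i^*\cK$, and the cone of $i^!\cK'\to i^*\cK'$ is the cone of $c\tau-1$ on $\psi_t\cK$. So $i^!\cK'$ is a shift of the cone of $c\tau-1$ on $\phi_t\cK$. It vanishes for all $c\in\bC^*$ exactly when $\phi_t\cK=0$.
\end{proof}

\subsection{Steady families}
We call a stack $f:Z\to S$ of finite type \emph{steady} if $f_!\bC$ is acyclic. Equivalently, all the sheaves $R^kf_!\bC$ are locally constant near $s$. We write $\Sym^k$ and $\Pic^k$ for the relative symmetric powers and Picard schemes of $\cX/S$, and put $J=\Pic^0$. Products are taken over $S$. A \emph{configuration space} is a subset of a product of symmetric powers defined by requiring that certain sums of the divisors be equal, or that certain of the divisors be disjoint.

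\begin{lem}\label{l:steady}
\begin{enumerate}
\item[(i)] If two of $Z$, a closed substack of $Z$, and its complement are steady, then so is the third. Products of steady stacks are steady.
\item[(ii)] If $Z'\to Z$ is a torsor under a torus, then $Z'$ is steady if and only if $Z$ is.
\item[(iii)] If $Z'\to Z$ is smooth, projective and surjective, and $Z'$ is steady, then $Z$ is steady.
\item[(iv)] If a scheme $Z$ maps to a configuration space by a composition of topological fibre bundles, then $Z$ is steady.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from excision and the K\"unneth formula. For (ii), we may take the torus to be $\Gm$. The Gysin triangle shows that $Z'$ is steady if $Z$ is. Conversely, if $Z'$ is steady, it shows that $\phi_tf_!\bC$ is $2$-periodic. This complex is bounded above, so it is zero. In (iii), the constant sheaf is a direct summand of the direct image of the constant sheaf. For (iv), trivialise $\cX$ as a family of topological surfaces over a disc around $s$. This trivialises every configuration space. By homotopy invariance of fibre bundles, $Z$ is also a topological product over the disc.
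\end{proof}

We will apply (iv) together with the following remark. Over a disc, $J$ is a constant family of compact real tori. Hence, for finitely generated abelian groups $\Lambda'\subset\Lambda$, the restriction map $\Hom(\Lambda,J)\to\Hom(\Lambda',J)$ is a surjective topological fibre bundle.

\section{Eisenstein sheaves and constant terms}

\subsection{Eisenstein sheaves}
Let $\Eis_Q^\mu$ be the $!$-direct image of the constant sheaf under $\Bun_Q^\mu\to\Bun_G$. For a fixed curve, the nilpotence of such sheaves is well known; see \cite{BN}. We need the statement over $\cM_g$, and we prove it with the compactification by stable maps studied by Campbell \cite{Ca}.

\begin{thm}\label{t:eis}
The sheaf $\Eis_Q^\mu$ is automorphic.
\end{thm}

\begin{proof}
Let $\bBun{}_Q^\mu$ classify triples $(X,E,\sigma)$, where $\sigma:C\to E/Q$ is a stable map of genus $g$, the projection $C\to X$ has degree one, and the $Q$-bundle $\sigma^*E$ has total degree $\mu$. This stack is proper and relatively Deligne--Mumford over $\Bun_G$ \cite{AO}. The curve $C$ is obtained from $X$ by attaching trees of rational curves, so $X$ is its stabilisation. The open locus where $C$ is smooth is $\Bun_Q^\mu$.

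We claim that the map from $\bBun{}_Q^\mu$ to the stack of prestable curves is smooth. Given an extension of $C$, and hence of $X$, over a small extension of Artin rings, extend $E$ arbitrarily. The obstruction to extending $\sigma$ lies in $H^1(C,(\mathfrak g/\mathfrak q)_{\sigma^*E})$. Changing the extension of $E$ changes the obstruction through the map
\[
H^1(X,\mathfrak g_E)=H^1(C,\mathfrak g_{\sigma^*E})\longrightarrow H^1(C,(\mathfrak g/\mathfrak q)_{\sigma^*E}).
\]
This map is surjective because $C$ is a curve, which proves the claim. Therefore $\bBun{}_Q^\mu$ is smooth, and the complement of $\Bun_Q^\mu$ is a divisor with normal crossings. The tangent vectors to its strata are the deformations which smooth no node of $C$.

The extension by zero of the constant sheaf has singular support in the conormal bundles of these strata. Let $v\in\SSupp(\Eis_Q^\mu)$ be a covector at $(X,E)$. By the estimate for proper direct images \cite[Proposition 5.4.4]{KS}, there is a point $(X,E,\sigma)$ at which $v$ kills all deformations that smooth no node. Let $E_Q$ be the reduction of $E$ given by $\sigma|_X$. Any deformation of $(X,E_Q)$ extends to such a deformation of $(X,E,\sigma)$: extend the attaching points to sections, trivialise $E_Q$ along them, and attach the same trees in $G/Q$. So the pullback of $v$ to $\Bun_Q$ vanishes at $E_Q$. Since $E_Q$ admits a $B$-reduction, $v\in\Nilp$.
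\end{proof}

\subsection{Constant terms}
From here until \S\ref{s:main}, we fix a family $\cX/S$ as in \S\ref{ss:vanishing}, and pull all stacks and sheaves back to $S$ without changing notation. For $Z\to\Bun_G$ representable and of finite type, $\cK(Z)$ denotes the $!$-direct image of the constant sheaf.

The next proof uses Drinfeld and Gaitsgory's description of the constant term as a hyperbolic localisation \cite{DG2}. Its middle step is a Betti version of a theorem of Richarz \cite{Ri}.

\begin{thm}\label{t:ct}
If $\cK(Z)$ is acyclic, then $Z\times_{\Bun_G}\Bun_B^\mu$ is steady for every $\mu$.
\end{thm}

\begin{proof}
Let $\cK'$ be obtained by pulling $\cK(Z)$ back to $\Bun_B^\mu$ and taking the $!$-direct image to $\Bun_T^\mu$. We first show that $\cK'$ is acyclic.

Choose a quasi-compact open substack of $\Bun_G$ containing the image of $\Bun_T^\mu$. Let $Y$ classify bundles in this substack with a trivialisation along the divisor $no$. For large $n$, this is an algebraic space of finite type over $S$. Let $\Gm$ act on the trivialisation through a regular dominant cocharacter. A fixed point is a $T$-bundle with a trivialisation along $no$. By the Rees construction, an equivariant map $\bA^1\to Y$ is a $B$-bundle with such a trivialisation. These descriptions are valid over any base. Consider the maps
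\[
Y\xleftarrow{\ p^\pm\ }Y^\pm\xrightarrow{\ q^\pm\ }Y^0,
\]
where $Y^0$ is the part of the fixed locus of degree $\mu$, and $Y^+$, $Y^-$ are its attractor and repeller. Braden's theorem \cite{Br,DG1} states that
\[
q^+_!(p^+)^*\cG\simeq q^-_*(p^-)^!\cG
\]
for every $\Gm$-equivariant constructible sheaf $\cG$ on $Y$. The functor on the left commutes with tensoring by $t^*j_*\cL$, by the projection formula. The functor on the right commutes with $i^!$, by base change. By Lemma \ref{l:acyclic}(ii), they preserve acyclicity.

Take $\cG$ to be the pullback of $\cK(Z)$. The map $Y^+\to Y^0\times_{\Bun_T^\mu}\Bun_B^\mu$ is a torsor under a unipotent group, so $q^+_!(p^+)^*\cG$ is a shift of the pullback of $\cK'$. As $Y^0\to\Bun_T^\mu$ is a smooth cover, $\cK'$ is acyclic.

Let $\Pic_T^\mu$ be the scheme of $T$-bundles of degree $\mu$ trivialised along $o$. It is proper over $S$, and it is a $T$-torsor over $\Bun_T^\mu$. Pulling $\cK'$ back to $\Pic_T^\mu$ and pushing forward to $S$, we find that a $T$-torsor over $Z\times_{\Bun_G}\Bun_B^\mu$ is steady. Now apply Lemma \ref{l:steady}(ii).
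\end{proof}

\section{Reduction to rank two}\label{s:ranktwo}

In this section and the next, $G$ has a simple factor of rank at least two. Choose adjacent simple roots $\alpha_1,\alpha_2$. Let $Q_1,Q_2$ be the corresponding minimal parabolics, and let $P=MU_P$ be the parabolic which they generate. Fix a dominant cocharacter $\nu$ of $T$ which is orthogonal to $\alpha_1$ and $\alpha_2$ and to no other simple root. In semisimple rank two we may take $\nu=0$.

\subsection{Relative position}
For a parabolic $Q\subset P$, put
\[
Z_Q=\Bun_B^\nu\times_{\Bun_G}\Bun_Q^\nu,\qquad\text{so that}\qquad \cK(Z_Q)=\Eis_B^\nu\otimes\Eis_Q^\nu.
\]

\begin{lem}\label{l:position}
At each point of $Z_Q$, the relative position of the two reductions is constant along the curve and lies in $W_P/W_Q$. The map $Z_Q\to\Bun_B^\nu$ is proper.
\end{lem}

\begin{proof}
Let $\chi$ be a dominant character with stabiliser $W_Q$, and embed $G/Q$ in $\bP(V)$, where $V$ is irreducible of highest weight $\chi$. Suppose that $E$ has a $B$-reduction of degree $\nu$ and a $Q$-reduction of degree $\mu$, with generic relative position $w$. The $Q$-reduction is a line subbundle of $V_E$ of degree $\langle\chi,\mu\rangle$. It lies in the subbundle attached to the $B$-submodule of weights $\ge w\chi$. Its projection to the quotient line of weight $w\chi$ is non-zero exactly where the relative position is $w$. Hence
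\begin{equation}\label{eq:degree}
\langle\chi,\mu\rangle\le\langle w\chi,\nu\rangle\le\langle\chi,\nu\rangle.
\end{equation}
If $\mu=\nu$, both are equalities. The first says that the position is $w$ everywhere. The second says that $\chi-w\chi$ is a combination of $\alpha_1$ and $\alpha_2$, that is, $w\in W_P/W_Q$.

The line bundle attached to $\chi$ has negative degree on non-constant curves in $G/Q$. So at a boundary point of $\bBun{}_Q^\nu$, the main component has a degree $\mu$ with $\langle\chi,\mu\rangle>\langle\chi,\nu\rangle$. By \eqref{eq:degree}, there are no such points over $\Bun_B^\nu$. Thus $Z_Q=\Bun_B^\nu\times_{\Bun_G}\bBun{}_Q^\nu$, which is proper over $\Bun_B^\nu$.
\end{proof}

We obtain a stratification of $Z_Q$ by the substacks $Z_{Q,w}$, for $w\in W_P/W_Q$. The strata of length at most $k$ form a closed subset. The stratum $Z_{Q,w}$ is the stack of $(B\cap wQw^{-1})$-bundles whose associated $T$-bundle has degree $\nu$. In particular, if $w_0$ is the longest element of $W_P$, then
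\[
Z_{Q,1}=\Bun_B^\nu,\qquad Z_{B,w_0}=\Bun^\nu_{TU_P}.
\]
If $w$ is the shortest element of $wW_Q$, then $Z_{B,w}\to Z_{Q,w}$ is an isomorphism.

\subsection{The open cell}
The following cancellation is modelled on the expression of the Steinberg character as an alternating sum of induced characters \cite{So}.

\begin{lem}\label{l:open}
If $\cK(Z_Q)$ is acyclic for $Q=B,Q_1,Q_2$, then so is $\cK(\Bun^\nu_{TU_P})$.
\end{lem}

\begin{proof}
Put $Z^-=Z_B\setminus Z_{B,w_0}$. By Lemma \ref{l:position}, the projections $Z^-\to Z_{Q_i}$ are proper. They do not increase length, so pullback in relative cohomology gives a map
\begin{equation}\label{eq:steinberg}
\cK(Z_{Q_1}\setminus Z_{Q_1,1})\oplus\cK(Z_{Q_2}\setminus Z_{Q_2,1})\longrightarrow\cK(Z^-\setminus Z_{B,1})
\end{equation}
which respects the filtrations by length. Let $0<k<\ell(w_0)$. The dihedral group $W_P$ has two elements $w_1,w_2$ of length $k$, which we label so that $w_i$ is shortest in $w_iW_{Q_i}$. The only stratum of length $k$ in $Z_{Q_i}$ is $Z_{Q_i,w_i}$. The stratum $Z_{B,w_i}$ maps isomorphically onto it, while $Z_{B,w_{3-i}}$ maps to a stratum of length $k-1$. Hence \eqref{eq:steinberg} is an isomorphism on graded pieces, and so is an isomorphism.

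The sheaf $\cK(Z_{Q,1})=\Eis_B^\nu$ is acyclic by Theorem \ref{t:eis} and Lemma \ref{l:acyclic}(i). It follows in turn that the source of \eqref{eq:steinberg}, the sheaf $\cK(Z^-)$, and the sheaf $\cK(Z_{B,w_0})$ are acyclic.
\end{proof}

\subsection{Spaces of sections}
Let $H$ be the adjoint group of $M$, so that $H$ is $\mathrm{PGL}_3$, $\mathrm{SO}_5$ or $G_2$. Let $T_H\subset B_H$ be the images of $T\subset B\cap M$, and let $\Lambda$ be the root lattice of $H$. The abelian scheme $\Hom(\Lambda,J)$ classifies $T_H$-bundles $\xi$ of degree zero, trivialised along $o$. For $\lambda$ in the coroot lattice of $H$, let $\Sigma_\lambda$ be the $S$-scheme of pairs $(\xi,\sigma)$, where $\sigma$ is a section of $\xi\times^{T_H}H/B_H$ defining a reduction of degree $-\lambda$. With this sign, the class of a Schubert line is a simple coroot.

\begin{thm}\label{t:reduction}
If $\Eis_B^\nu\otimes\Eis_Q^\nu$ is acyclic for $Q=B,Q_1,Q_2$, then every $\Sigma_\lambda$ is steady.
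\end{thm}

\begin{proof}
By Lemma \ref{l:open} and Theorem \ref{t:ct}, the stack
\[
Z=\Bun^\nu_{TU_P}\times_{\Bun_G}\Bun_B^{\nu-\lambda}
\]
is steady. The two $P$-reductions attached to a point of $Z$ have degree $\nu$, so they agree by Lemma \ref{l:position}. The $B$-reduction is thus a section of the bundle with fibre $P/B=H/B_H$, on which $U_P$ acts trivially. Consequently $Z$ is the pullback, along $\Bun^\nu_{TU_P}\to\Bun_T^\nu$, of the stack $Z'$ of $T$-bundles with such a section.

Filtering $U_P$ by a central series with root groups as quotients, we see that $\Bun^\nu_{TU_P}\to\Bun_T^\nu$ is a composition of torsors under vector bundle stacks. Its $!$-direct image takes $\bC$ to a shift of $\bC$, so $Z'$ is steady. The same then holds for the $T$-torsor $\Pic_T^\nu\times_{\Hom(\Lambda,J)}\Sigma_\lambda$ over $Z'$. Finally, $\Pic_T^\nu\to\Hom(\Lambda,J)$ is, up to translation, a surjective homomorphism of abelian schemes. We conclude by Lemma \ref{l:steady}(iii).
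\end{proof}

\section{Sections of flag bundles on special curves}\label{s:jump}

We keep the notation of \S\ref{s:ranktwo}, and now choose the family $\cX/S$.

\begin{thm}\label{t:jump}
Let $X$ be a hyperelliptic curve of genus $g\ge3$, or the curve $y^2=x^6+1$ of genus two. There is a family $\cX/S$ with special fibre $X$ for which some $\Sigma_\lambda$ is not steady.
\end{thm}

The proof occupies the rest of this section.

\subsection{Choice of the family}
Write $p\mapsto\bar p$ for the hyperelliptic involution, and $K$ for the canonical bundle. A general curve of genus $g$ has the following properties.
\begin{enumerate}
\item[(a)] If $g\ge3$, there are no points $p\ne q$ with $2p\sim2q$ or $3p\sim3q$. In particular, the curve is not hyperelliptic.
\item[(b)] If $g=2$, there is no point $p\ne\bar p$ with $3p\sim3\bar p$.
\item[(c)] If $g=2$, the binary sextic defining the curve is not a product of three linearly dependent quadratic forms.
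\end{enumerate}
Indeed, a curve violating (a) is a cover of $\bP^1$ which is totally ramified over $0$ and $\infty$ and has at most $2g$ other branch points. Such curves depend on at most $2g-1<3g-3$ parameters. If (b) fails, place $p$ over $x=\infty$. A function with divisor $3p-3\bar p$ is then a multiple of $y-f(x)$ with $f$ cubic, and its norm is constant. So the curve has the form $y^2=f(x)^2+1$, and depends on at most two parameters. Property (c) is clear.

We take for $S$ a general smooth curve through $X$ in an \'etale chart of $\cM_g$. After replacing $S$ by an \'etale neighbourhood of $s$, the function $t$ and the section $o$ exist, and all the fibres over $S\setminus\{s\}$ satisfy (a)--(c). We assume from now on that every $\Sigma_\lambda$ is steady, and derive a contradiction.

\subsection{Multiples of a Schubert line}\label{ss:line}
Let $\alpha$ be a simple root of $H$, chosen to be short in types $B_2$ and $G_2$. Let $Q\subset H$ be the corresponding minimal parabolic, and let $m\geq1$. A point of $\Sigma_{m\alpha^\vee}$ projects to a section $\sigma_0$ of degree zero of $\xi\times^{T_H}H/Q$. Let $z\in H/Q$ be the value of $\sigma_0$ at $o$, and let $T_z\subset T_H$ be its stabiliser.

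Embed $H/Q$ equivariantly in some $\bP(V)$. Then $\sigma_0$ is a line subbundle of degree zero in $\bigoplus_\chi V_\chi\otimes\xi(\chi)$. A non-zero map between line bundles of degree zero is an isomorphism. Therefore $\xi$ kills the differences of the weights occurring in $z$. In other words, $\xi$ is induced from a $T_z$-bundle, and $\sigma_0$ is the constant section with value $z$. Conversely, every such pair $(\xi,z)$ gives a section of degree zero.

The Bruhat cell of $H/Q$ through $wQ$ is a product of root groups, on which $T_H$ acts linearly. Put $\beta=w\alpha$. The roots of the cell are different from $\pm\beta$, and for the open cell they include, up to sign, all the other roots. Cut the cell into the tori $(\bC^*)^I$, where $I$ is the set of roots whose coordinates are non-zero. For $z\in(\bC^*)^I$, the character group of $T_z$ is $\Lambda/\Lambda_I$, where $\Lambda_I$ is the lattice spanned by $I$.

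We have $z=uwQ$, where $u$ is a product of elements of the root groups in $I$ and so commutes with $T_z$. Translation by $u$ identifies the pullback of the $\bP^1$-bundle $H/B_H\to H/Q$ along $\sigma_0$ with $\bP(\cO\oplus\xi(\beta))$. A section of class $m\alpha^\vee$ meets the two distinguished sections in disjoint divisors of degree $m$, and these determine it up to a scalar. We conclude that $\Sigma_{m\alpha^\vee}$ is stratified by $\Gm$-torsors over the schemes $(\bC^*)^I\times R_{w,I}$, where
\[
R_{w,I}=\bigl\{(\xi,D,D')\in\Hom(\Lambda/\Lambda_I,J)\times\Sym^m\times\Sym^m \;\big|\; D\cap D'=\emptyset,\ \ \cO(D-D')\simeq\xi(\beta)\bigr\}.
\]

If $\Lambda_I$ has rank at most one, then $\beta$ has infinite order in $\Lambda/\Lambda_I$. In this case $R_{w,I}$ is a fibre bundle over the space of pairs of disjoint divisors, and the stratum is steady by Lemma \ref{l:steady}(iv). The remaining strata make up the open subset $\Sigma^\fin_m\subset\Sigma_{m\alpha^\vee}$ on which $T_z$ is finite. By our assumption and Lemma \ref{l:steady}(i),
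\begin{equation}\label{eq:fin}
\Sigma^\fin_m\ \text{is steady for every } m\geq 1.
\end{equation}

The finite groups $\Lambda/\Lambda_I$ are as follows. In type $A_2$ they are trivial. In type $B_2$ they have order at most two, and in type $G_2$ order at most three. In both of the latter types, the open cell contains a stratum for which $\beta$ has order two: take $I$ to consist of two long roots in $B_2$, and of two orthogonal roots other than $\pm\beta$ in $G_2$. In type $G_2$, order three occurs exactly when $\Lambda_I$ is the lattice of long roots. This happens in the open cell, and the short root $\beta$ then generates $\Lambda/\Lambda_I$.

\subsection{Genus at least three}
In type $A_2$, take $m=2$. A fibre of $\Sigma_2^\fin\to S$ is non-empty exactly when the curve has two disjoint linearly equivalent divisors of degree two, that is, when it is hyperelliptic.

In types $B_2$ and $G_2$, take $m=1$. A point of $\Sigma_1^\fin$ gives points $p\ne q$ such that $p-q$ has order at most three. Conversely, two distinct Weierstrass points of $X$ give a point of a stratum for which $\beta$ has order two.

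In each case, (a) shows that $\Sigma_m^\fin$ is non-empty and lies entirely over $s$. A non-empty variety has non-zero cohomology with compact support, so this contradicts \eqref{eq:fin}.

\subsection{Genus two, type $G_2$}
Take $m=1$. On a stratum with $|\Lambda/\Lambda_I|=n$, the scheme $R_{w,I}$ is
\[
R_n=\{(p,q)\mid p\ne q,\ np\sim nq\}.
\]
Now $R_1$ is empty, and $R_2$ is the finite \'etale cover of $S$ formed by the pairs of distinct Weierstrass points. The strata with $n=3$ form a closed subset $\Sigma'$ of $\Sigma_1^\fin$, which is steady by \eqref{eq:fin}. The number of irreducible components of top dimension in a fibre of $\Sigma'$ is a fixed positive multiple of the number of points in the fibre of $R_3$. By considering the top cohomology with compact support, we see that the latter number is constant near $s$.

Let $\eta$ be one of the $80$ points of order three in the Jacobian. The solutions of $p-q\sim\eta$ correspond to the orderings of the unique divisor $p+\bar q$ in $|K+\eta|$. There are two of them unless $p=\bar q$, in which case there is one. By (b), the fibres of $R_3$ over $S\setminus\{s\}$ have $160$ points. On $X$, the function $y-x^3$ has divisor $3p-3\bar p$, where $p$ is a point at infinity. So the fibre over $s$ has fewer than $160$ points, a contradiction.

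\subsection{Genus two, types $A_2$ and $B_2$}
Here we use sections of higher degree. We construct a steady scheme $R$, and then find an isolated singular point in its special fibre.

\subsubsection{Sections of the quadric}
In type $B_2$, the flag variety is a $\bP^1$-bundle over the quadric in $\bP^4$. Let $\Sigma_d^\flat$ be defined like $\Sigma_\lambda$, but with sections of degree $d$ of the bundle of quadrics. We claim that $\Sigma_d^\flat$ is steady.

Each point of $\Sigma^\flat_d$ determines a ruled surface over the curve. Consider the effective divisors on it in the numerical class of a section with large fixed self-intersection. They form a projective bundle over a Picard scheme, so we get a scheme which is smooth, projective and surjective over $\Sigma_d^\flat$. Each divisor is uniquely the sum of a section and some fibres. Thus this scheme is stratified by products $\Sigma_\lambda\times\Sym^k$, and the claim follows from Lemma \ref{l:steady}.

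\subsubsection{Allowing base points}
In both types, identify $\xi$ with a pair $(L_1,L_2)\in J^2$, and put $L_3=\cO$. We define a projective $S$-scheme $\overline\Sigma$ of solutions to
\begin{equation}\label{eq:trinomial}
a_1b_1+a_2b_2+a_3b_3=0,\qquad a_i\in H^0(N\otimes L_i),\quad b_i\in H^0(N'\otimes L_i^{-1}),
\end{equation}
where $L_1,L_2\in J$ and $N,N'\in\Pic^2$ also vary. In type $A_2$, the triples $a$ and $b$ are both non-zero, and each is taken up to a scalar. In type $B_2$, we require $N'=N$ and $b_3=a_3$, and the five coordinates are not all zero and are taken up to a common scalar.

After removal of base points, a solution gives a flag in $L_1\oplus L_2\oplus\cO$ in type $A_2$, and an isotropic line in $L_1\oplus L_2\oplus\cO\oplus L_2^{-1}\oplus L_1^{-1}$ in type $B_2$. So $\overline\Sigma$ is stratified by products $\Sigma_\lambda\times\Sym^k\times\Sym^{k'}$, respectively $\Sigma_d^\flat\times\Sym^k$. Hence it is steady.

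Now stratify $\overline\Sigma$ by the set of coordinates which vanish identically, and consider a stratum for which this set is non-empty. Write $D_i,D_i'$ for the divisors of those $a_i,b_i$ which are non-zero. By \eqref{eq:trinomial}, either all three products vanish, or exactly two of them are non-zero. In the second case, if their indices are $i$ and $j$, then
\begin{equation}\label{eq:divisors}
D_i+D_i'=D_j+D_j'.
\end{equation}
The line bundles in \eqref{eq:trinomial} are monomials in $L_1,L_2,N,N'$. The relations among these monomials are generated by the fact that the three products are sections of one line bundle. The only relation which involves just the non-zero coordinates is therefore implied by \eqref{eq:divisors}.

It follows that the stratum maps onto the configuration space of all tuples of divisors, subject to \eqref{eq:divisors} in the second case. This map is a composition of two fibre bundles. The choices of line bundles form a torsor under a compact Lie group, and the choices of sections with the given divisors form a torsor under a diagonalisable group. By Lemma \ref{l:steady}(iv), the stratum is steady.

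So the open stratum of $\overline\Sigma$, where no coordinate is zero, is steady as well. Setting $F_i=a_ib_i$ exhibits it as a $T_H$-torsor over the following scheme $R$, which is therefore steady. A point of $R$ consists of divisors $D_i,D_i'\in\Sym^2$ for $i=1,2,3$, with $D_3'=D_3$ in type $B_2$, together with non-zero sections $F_i$ of one line bundle, up to a common scalar, such that
\[
\operatorname{div}F_i=D_i+D_i',\qquad F_1+F_2+F_3=0.
\]

\subsubsection{An isolated singular point}
Let $\zeta_1,\zeta_2,\zeta_3$ be the cube roots of $-1$, and let $\Pi_i$ be the sum of the two Weierstrass points of $X$ with $x^2=\zeta_i$. The quadratic differentials $(x^2-\zeta_i)(dx/y)^2$ have divisors $2\Pi_i$. They are linearly dependent, but no two are proportional. So they define a point $r\in R$ over $s$ with $D_i=D_i'=\Pi_i$.

\begin{lem}\label{l:isolated}
Near $r$, the map $R\to S$ is a family of hypersurfaces, and $r$ is the only singular point of any fibre.
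\end{lem}

\begin{proof}
The line bundles $\eta_i=\cO(\Pi_i)\otimes K^{-1}$ have order two and trivial product. They extend to line bundles with the same properties over a disc around $s$. Since $h^0(\Pi_i)=1$, the map $\Sym^2\to\Pic^2$ is a local isomorphism at $\Pi_i$. Thus nearby tuples for which the three divisors $D_i+D_i'$ are linearly equivalent are uniquely given by
\[
\cO(D_i)=\cN\otimes\eta_i\otimes\exp(u_i),\qquad \cO(D_i')=\cN\otimes\eta_i\otimes\exp(-u_i).
\]
Here $\cN\in\Pic^2$ is close to $K$ and the $u_i\in\operatorname{Lie}(J)$ are small, with $u_3=0$ in type $B_2$.

Each divisor $D_i+D_i'$ is a point of the plane $|\cN^2|$. Lift these points to $H^0(\cN^2)$ using affine charts, and let $h(t,\cN,u)$ be the determinant of the three lifts. No two lifts are proportional, so a linear relation among them is unique up to a scalar and has non-zero coefficients. Hence $R$ is given near $r$ by $h=0$. Exchanging $D_i$ and $D_i'$ shows that $h$ is even in each $u_i$ separately.

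We first compute the Hessian of $h$ in $u$ at $r$. By evenness it is block diagonal. Put $t=0$ and $\cN=K$, and let only $u_i$ vary. If $D_i=p+p'$, then $D_i'=\bar p+\bar p'$, and $D_i+D_i'$ is the divisor of
\[
(x-x(p))(x-x(p'))(dx/y)^2.
\]
The other two lifts span the quadratics with no linear term. So, up to a unit,
\[
h=x(p)+x(p')=v^2+v'^2,
\]
where $v^2=x(p)-\sqrt{\zeta_i}$ and $v'^2=x(p')+\sqrt{\zeta_i}$ define local coordinates on $\Sym^2X$ at $\Pi_i$. The Hessian is therefore non-degenerate. By evenness and the implicit function theorem, the equation $\partial h/\partial u=0$ is equivalent to $u=0$ near $r$.

It remains to find the points where the scheme $C_t=\{\cN\mid h(t,\cN,0)=0\}$ has a two-dimensional tangent space. This scheme is defined by the linear dependence of the squares of the generators of the lines $H^0(\cN\otimes\eta_i)$. Locally, we may rescale the generators $e_i$ so that $e_1^2+e_2^2+e_3^2=0$, and the $e_i$ are then unique up to signs and a common factor. They have no common zero, as the $\Pi_i$ are disjoint. Since $H^1(\cN\otimes\eta_i)=0$, this construction works in families. It identifies $C_t$ locally with the scheme of isotropic line subbundles
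\[
\ell=\cN^{-1}\subset\eta_1\oplus\eta_2\oplus\eta_3.
\]
We have $\ell^\perp/\ell\simeq\eta_1\otimes\eta_2\otimes\eta_3\simeq\cO$. So the tangent space of $C_t$ at $\cN$ is
\[
\Hom(\ell,\ell^\perp/\ell)=H^0(\cN),
\]
which has dimension two for $\cN=K$ and dimension one otherwise. By (c), we have $K\in C_t$ only for $t=0$.
\end{proof}

By Lemma \ref{l:isolated}, the germ of $R\to S$ at $r$ is a smoothing of an isolated hypersurface singularity. Near $r$, the sheaf $\phi_t\bC_R$ is thus a skyscraper whose rank is the Milnor number, which is positive \cite{Lo}. Choose an open embedding $k:R\to\overline R$ with $\overline R$ proper over $S$. The skyscraper is a direct summand of $\phi_tk_!\bC$. Hence $R\Gamma(\overline R_s,\phi_tk_!\bC)\ne0$, and by proper base change $R$ is not steady. This contradiction completes the proof of Theorem \ref{t:jump}.\qed

\section{The classification}\label{s:main}

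We now return to the stack $\Bun_G$ over $\cM_g$. Recall that, in local coordinates on a smooth chart, $(z,v)\in\Nilp\hplus\Nilp$ if and only if there are sequences $(z_n,v_n)$ and $(z_n',v_n')$ in $\Nilp$ with
\begin{equation}\label{eq:sequences}
z_n\to z,\qquad z_n'\to z,\qquad v_n+v_n'\to v,\qquad |z_n-z_n'|\,|v_n|\to0;
\end{equation}
see \cite[Remark 6.2.8]{KS}. This operation commutes with smooth pullback \cite[\S3]{Kj}.

\begin{thm}\label{t:main}
Let $g\ge2$ and let $G$ be a connected complex reductive group. The following are equivalent.
\begin{enumerate}
\item[(i)] Every simple factor of $G$ has type $A_1$.
\item[(ii)] The set $\Nilp\hplus\Nilp$ is non-characteristic.
\item[(iii)] For all automorphic $\cF$ and $\cG$, the sheaf $\cF\otimes\cG$ is non-characteristic.
\item[(iv)] For all automorphic $\cF$ and $\cG$, the sheaf $\cHom(\cF,\cG)$ is non-characteristic.
\end{enumerate}
Suppose that \textup{(i)} fails, and let $X$ be as in Theorem \ref{t:jump}. Then, with the notation of \S\ref{s:ranktwo}, one of the three sheaves $\Eis_B^\nu\otimes\Eis_Q^\nu$, for $Q=B,Q_1,Q_2$, fails to be non-characteristic at some $G$-bundle on $X$.
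\end{thm}

\begin{proof}
We start with the last assertion. Choose $\cX/S$ as in Theorem \ref{t:jump}. If the three sheaves were non-characteristic over $X$, their pullbacks to $S$ would be acyclic by Lemma \ref{l:acyclic}(i). Every $\Sigma_\lambda$ would then be steady by Theorem \ref{t:reduction}, contrary to the choice of the family.

Together with Theorem \ref{t:eis}, this shows that (iii) implies (i). Verdier duality $\mathbb D$ preserves the singular support of a constructible sheaf, and
\[
\cHom(\Eis_B^\nu,\mathbb D\,\Eis_Q^\nu)\simeq\mathbb D(\Eis_B^\nu\otimes\Eis_Q^\nu).
\]
So (iv) also implies (i). Condition (ii) implies (iii) and (iv) by \cite[Corollary 6.4.5]{KS}, as in \cite[Corollary 1.2]{Kj}.

Finally, assume (i). The map $\Bun_G\to\Bun_{G_{\mathrm{ad}}}$ is smooth, and Borel reductions of a $G$-bundle are the same as those of its adjoint bundle of groups. Hence $\Nilp$ is pulled back from $\Bun_{G_{\mathrm{ad}}}$, and we may take $G=\mathrm{PGL}_2^k$. Then $\Bun_G$ is a fibre product over $\cM_g$ of $k$ copies of $\Bun_{\mathrm{PGL}_2}$, and we use a fibre product of charts.

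Write a covector on the $i$-th factor as $(q_i,\varphi_i)$, where $q_i$ is the component along $\cM_g$. A sum of nilpotent covectors on the factors lies in $\Nilp$. Since a point of $\Nilp$ is determined by its Higgs field, every covector in $\Nilp$ has the form
\[
(q_1+\dots+q_k,\varphi_1,\dots,\varphi_k),\qquad\text{with each $(q_i,\varphi_i)$ nilpotent}.
\]
The nilpotent cone of each factor is closed, conic and non-characteristic. So locally $|q_i|\le C|\varphi_i|$ for some constant $C$.

Take sequences as in \eqref{eq:sequences}, with $v$ pulled back from $\cM_g$. For each $i$, we have $\varphi_{i,n}+\varphi'_{i,n}\to0$ and $|z_n-z_n'|\,|(q_{i,n},\varphi_{i,n})|\to0$. Suppose that $|q_{i,n}+q'_{i,n}|$ is bounded away from zero along a subsequence. Dividing the two covectors on the $i$-th factor by this number and passing to a further subsequence, we obtain a non-zero covector from $\cM_g$ in the completed sum for $\mathrm{PGL}_2$. This contradicts \cite[Proposition 1.1]{Kj}. Hence $q_{i,n}+q'_{i,n}\to0$ for all $i$, so $v=0$. This proves (ii).
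\end{proof}

\begin{rem}
Some restriction on $X$ is unavoidable. On an open substack of finite type, any constructible sheaf is non-characteristic over a dense open subset of $\cM_g$. We have not determined the full set of curves over which tensor products of automorphic sheaves fail to be non-characteristic, and we have not treated genus one.
\end{rem}

\end{document}
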